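\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{unfr}{Unfriendly Partition Conjecture}

\title{A short proof that all graphs are majority 3-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ouborny and Pitz that graphs of arbitrary cardinality are majority 3-choosable, and hence of the Shelah--Milner theorem on unfriendly 3-partitions. A single greedy ordering of the vertices replaces the induction on cardinality.
\end{abstract}

\maketitle

\section{Introduction}

Call a partition of the vertices of a graph \emph{unfriendly} if no vertex has more neighbours inside its own class than outside it. In a finite graph, the two sides of a maximum cut form such a partition \cite{Lovasz}. Whether two classes also suffice for countable graphs is a long-standing question.

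\begin{unfr}
If a graph is countable, then it has an unfriendly partition into two classes.
\end{unfr}

For uncountable graphs the answer is known from the work of Shelah and Milner \cite{SM}: two classes are not always enough, but three are.

In terms of colourings, a vertex is \emph{happy} if the neighbours sharing its colour are at most as numerous as the remaining ones, and a \emph{majority colouring} is one that makes all vertices happy. The list version goes back to \cite{KOSZW}. A graph is \emph{majority $\ell$-choosable} if, however we give each vertex $v$ a list $L(v)$ of $\ell$ colours, there is a majority colouring $g$ with $g(v)\in L(v)$ for all $v$. For countable graphs, Anholcer, Bosek and Grytczuk \cite{ABG} proved this with $\ell=4$, and Haslegrave \cite{Haslegrave} with $\ell=3$. Haslegrave's conjecture that countability is not needed was settled by Ouborny and Pitz \cite{OP}, and this note gives a simpler proof of their result.

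\begin{maintheorem}[Ouborny and Pitz]\label{thm_main}
A graph of any cardinality is majority $3$-choosable.
\end{maintheorem}

At no extra cost we may allow precoloured vertices. The following statement contains \cite[Theorem~2]{OP}, where it is assumed in addition that $B$ is infinite and that each $v\in B$ has fewer than $d(v)$ neighbours in $A$. Here $d(v)$ denotes the degree of $v$, a finite or infinite cardinal.

\begin{maintheorem}\label{thm_ext}
Let $G$ be a graph with vertex set $A\sqcup B$, let $h$ be any colouring of $A$, and let every $v\in B$ have a list $L(v)$ of three colours. Given $x\in B$ and $c_x\in L(x)$, we can extend $h$ to a colouring $g$ of $G$ such that $g(x)\neq c_x$ and every $v\in B$ is happy and satisfies $g(v)\in L(v)$.
\end{maintheorem}

Theorem~\ref{thm_main} is the case $A=\varnothing$. The proof in \cite{OP}, modelled on \cite{SM}, is an induction on $|B|$. After a separate countable case, it builds a chain of sets by alternating saturation and closure, applies a disjoint refinement lemma twice, and ends in a case analysis that involves singular cardinals. Our proof needs none of these steps and treats all cardinalities alike. Beyond transfinite recursion and elementary cardinal arithmetic, it uses only Tychonoff's theorem.

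The way we use the three colours is not new. The idea that a vertex can give up one colour for the benefit of an earlier neighbour, and still make itself happy with the other two, is due to Shelah and Milner \cite[Lemma~2]{SM}; see \cite[Lemma~3.4]{OP} for lists. Shortening the lists before a compactness argument is the method of \cite{ABG,Haslegrave}, and leaving the vertices of finite degree until last also occurs in the countable case of \cite{SM}, as explained in \cite[Section~3]{Haslegrave}. Our contribution is Lemma~\ref{lem_order}, which decides in advance, without reference to colours, which neighbour each vertex is to help. We prove it in Section~\ref{sec_order} and deduce Theorem~\ref{thm_ext} in Section~\ref{sec_colour}.

\section{The ordering}\label{sec_order}

We shall pick the vertices one at a time, letting vertices already picked take turns at claiming a new neighbour. The timetable for this should give each vertex $\kappa$ turns, each fewer than $\kappa$ steps after the vertex was picked, for all infinite cardinals $\kappa$ at once. The standard well-ordering of finite sets of ordinals provides one. (Finite sequences of ordinals replace an induction on cardinality in a similar spirit in the method of Davies trees; see \cite{Soukup}.)

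Given an infinite cardinal $\lambda$, let $T_\lambda$ be the set of all finite sequences of \emph{distinct} ordinals below $\lambda$, including the empty sequence. If $\xi<\lambda$ does not occur in $s\in T_\lambda$, we write $s\xi$ for the sequence obtained by appending $\xi$ to $s$.

\begin{lemma}\label{lem_time}
There is a well-ordering of $T_\lambda$ such that for all $s\xi\in T_\lambda$ we have $s<s\xi$, and the interval $[s,s\xi]$ has size less than $\kappa$ for every infinite cardinal $\kappa>\xi$.
\end{lemma}

\begin{proof}
For distinct finite sets $a,b\subseteq\lambda$, let $a\prec b$ if the largest element of their symmetric difference lies in $b$. This is the lexicographic order on their decreasing enumerations, and it is a well-ordering. Indeed, to find the least set in a non-empty family, minimise the largest element, then the second largest, and so on, until one of the remaining sets is exhausted; this must happen, as the ordinals found decrease.

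Order the sequences in $T_\lambda$ by comparing their sets of entries under $\prec$, arranging the finitely many sequences with the same set of entries arbitrarily. This is a well-ordering with $s<s\xi$.

We claim that every $t\in[s,s\xi]$ has the same entries above $\xi$ as $s$. If not, the largest ordinal $\eta$ occurring in exactly one of $s$ and $t$ exceeds $\xi$, so it is also the largest ordinal occurring in exactly one of $s\xi$ and $t$. Then $t>s\xi$ if $\eta$ occurs in $t$, and $t<s$ otherwise, a contradiction.

So all sequences in $[s,s\xi]$ take their entries from the set $X$ consisting of the entries of $s$ and the ordinals $\leq\xi$, and $|X|<\kappa$. As entries are distinct, the number of such sequences is finite if $X$ is finite, and is $|X|$ otherwise.
\end{proof}

\begin{lemma}[Ordering lemma]\label{lem_order}
Let $x$ be a vertex of a graph $H$. We can well-order $V(H)$ with $x$ first, and assign to some of the vertices one earlier neighbour each as their \emph{parent}, so that the following hold, where the \emph{children} of $v$ are the vertices with parent $v$.
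\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it_children} A vertex with infinitely many later neighbours has as many children as it has later neighbours.
\item\label{it_finite} Every vertex has only finitely many earlier neighbours of finite degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an infinite cardinal $\lambda>|V(H)|$. We run through $T_\lambda$ in the order of Lemma~\ref{lem_time}, picking a new vertex $v_t$ at each time $t$, until no vertex is left. At the first time, which is the empty sequence, we pick $x$. At any other time $t=s\xi$, the vertex $v_s$ has already been picked, and we proceed as follows.
\begin{quote}
If $v_s$ has a neighbour not yet picked, let $v_t$ be such a neighbour, and make $v_s$ its parent. Otherwise let $v_t$ be any vertex not yet picked, and give it no parent.
\end{quote}
Since $|T_\lambda|>|V(H)|$, every vertex gets picked. We order the vertices by their times, and claim the following for every infinite cardinal $\kappa\leq\lambda$.
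\begin{enumerate}[label=$(*)$]
\item\label{star} \emph{If $v_s$ has fewer than $\kappa$ children, then all its later neighbours are picked during some interval $[s,t]$ of size less than $\kappa$.}
\end{enumerate}
Indeed, there are $\kappa$ ordinals $\xi<\kappa$ not occurring in $s$, so for one of them $v_s$ receives no child at time $s\xi$. Whether or not the process has stopped by then, this means that all neighbours of $v_s$ were picked before time $s\xi$. By Lemma~\ref{lem_time}, $t=s\xi$ is as required.

For \ref{it_children}, let $\kappa$ be the number of later neighbours of the given vertex. They cannot all be picked during an interval of size less than $\kappa$, so by \ref{star} at least $\kappa$ of them are its children.

For \ref{it_finite}, suppose that $w$ has an earlier neighbour of finite degree, and let $v$ be the first such neighbour. Then $v$ has finitely many children, so by \ref{star} with $\kappa=\aleph_0$ only finitely many vertices lie between $v$ and $w$. These include all other earlier neighbours of $w$ of finite degree.
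\end{proof}

\section{The colouring}\label{sec_colour}

\begin{proof}[Proof of Theorem~\ref{thm_ext}]
Apply Lemma~\ref{lem_order} to $H=G[B]$ and $x$. Let $I$ and $F$ be the sets of vertices in $B$ whose degree in $G$ is infinite and finite, respectively. Starting from $g=h$ on $A$, we colour first the vertices of $I$, one by one along the well-ordering, and then all of $F$ at once.

Each $v\in B$ will be coloured from a two-element sublist $L'(v)\subseteq L(v)$, chosen when its turn comes. If $v$ has a parent $p\in I$, then $p$ is coloured by that time, and we choose $L'(v)$ so that $g(p)\notin L'(v)$. For $x$, which has no parent, we take $L'(x)=L(x)\setminus\{c_x\}$. In all other cases $L'(v)$ is arbitrary. This ensures that $g(x)\neq c_x$ and that
\begin{enumerate}[label=$(\arabic*)$]
\item\label{clm_child} \emph{no vertex of $I$ has the same colour as one of its children.}
\end{enumerate}

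\medskip
\textbf{Step 1.} \textit{Colouring $I$.} When we reach $v\in I$, let $M(v)$ be the set of its neighbours that are already coloured: those in $A$, and the earlier ones in $I$. Give $v$ a colour from $L'(v)$ that occurs on $M(v)$ at most as often as the other colour of $L'(v)$. Then the vertices of $M(v)$ coloured like $v$ are at most as numerous as the rest of $M(v)$. Hence
\begin{enumerate}[label=$(\arabic*)$,resume]
\item\label{clm_earlier} \emph{if $M(v)$ is infinite, then $|M(v)|$ of its vertices differ in colour from $v$.}
\end{enumerate}

\medskip
\textbf{Step 2.} \textit{Colouring $F$.} The extensions of the present colouring to $F$ from the sublists form the space $Y=\prod_{v\in F}L'(v)$, which is compact by Tychonoff's theorem. For $v\in F$, the set $Y_v$ of extensions that make $v$ happy is closed, since membership depends on only finitely many coordinates.

Given a finite set $S\subseteq F$, choose an extension in $Y$ under which as few as possible of the finitely many edges meeting $S$ are monochromatic. If some $v\in S$ were unhappy, then more than half of its neighbours would have its colour, and switching $v$ to the other colour of $L'(v)$ would lower this number. So the sets $Y_v$ have the finite intersection property, and we may take $g\in\bigcap_{v\in F}Y_v$. Now all vertices of $F$ are happy.

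\medskip
Finally, let $v\in I$. Its neighbourhood consists of $M(v)$, its later neighbours in $B$, and its earlier neighbours in $F$. The last of these sets is finite by Lemma~\ref{lem_order}\ref{it_finite}, so one of the first two has size $d(v)$. If $|M(v)|=d(v)$, then $d(v)$ neighbours of $v$ differ from it in colour by \ref{clm_earlier}. Otherwise $v$ has $d(v)$ later neighbours, hence $d(v)$ children by Lemma~\ref{lem_order}\ref{it_children}, and these all differ from it in colour by \ref{clm_child}. In either case $v$ is happy.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABG}
M.~Anholcer, B.~Bosek and J.~Grytczuk,
\emph{Majority choosability of countable graphs},
European J. Combin. \textbf{117} (2024), 103829; arXiv:2003.02883.

\bibitem{Haslegrave}
J.~Haslegrave,
\emph{Countable graphs are majority $3$-choosable},
Discuss. Math. Graph Theory \textbf{43} (2023), 499--506; arXiv:2003.10408.

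\bibitem{KOSZW}
S.~Kreutzer, S.~Oum, P.~Seymour, D.~van der Zypen and D.~R.~Wood,
\emph{Majority colourings of digraphs},
Electron. J. Combin. \textbf{24} (2017), no.~2, Paper 2.25.

\bibitem{Lovasz}
L.~Lov\'asz,
\emph{On decomposition of graphs},
Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.

\bibitem{OP}
J.~Ouborny and M.~Pitz,
\emph{All graphs are majority $3$-choosable},
arXiv preprint, May 2025.

\bibitem{SM}
S.~Shelah and E.~C.~Milner,
\emph{Graphs with no unfriendly partitions},
in: A Tribute to Paul Erd\H{o}s, Cambridge Univ. Press, Cambridge, 1990, 373--384.

\bibitem{Soukup}
D.~T.~Soukup and L.~Soukup,
\emph{Infinite combinatorics plain and simple},
J. Symb. Log. \textbf{83} (2018), 1247--1281; arXiv:1705.06195.

\end{thebibliography}

\end{document}
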